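# A short proof of the Poincaré lemma with sharp anisotropic estimates on q-concave CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Thiébaut stated local and global homotopy formulas for $\bar\partial_b$ on $q$-concave CR manifolds, with a gain of one derivative in two Hölder scales, $\Gamma$ and $\mathcal A$. We prove the formulas and the $\Gamma$ estimates from scratch, under weaker smoothness assumptions. The proof rests on one closed differential form and two integrations by parts. The $\mathcal A$ estimate is false as stated: one of its conditions fails by a logarithm. We give a counterexample and prove the sharp corrected estimate.

## 1. Results

Let $M$ be a generic CR submanifold of codimension $k\ge1$ in a complex $n$-manifold, and put $m=n-k$. Assume $M$ is $q$-concave, $q\ge1$: the Levi form has at least $q$ negative eigenvalues in every nonzero conormal direction. Call a degree $r$ *low* if $0\le r\le q-1$, and *high* if $m-q+1\le r\le m$. We write $\bar\partial$ for $\bar\partial_b$, taken in the sense of currents.

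"Horizontal" means complex tangent, and $d_H(x,y)$ is the infimum of the lengths of horizontal curves from $x$ to $y$. A *word* $W$ is a composition of vector fields. Its weight $|W|$ counts horizontal letters once and other letters twice. For an integer $p\ge0$ and $0<\alpha<1$ we use three local spaces.

- $f\in\Gamma^{p+\alpha}$ if $Wf$ is $\alpha$-Hölder for $d_H$ for every horizontal word with $|W|\le p$.
- $f\in\mathcal A^{p+\alpha}$ if $Wf\in C^{\alpha/2}$ for $|W|\le p$, and $Wf\in C^{(1+\alpha)/2}$ for $|W|\le p-1$. These are Euclidean Hölder classes.
- $\mathcal A^{p+\alpha}_{\log}$ is defined like $\mathcal A^{p+\alpha}$, with one change. For horizontal words of weight exactly $p$, the modulus of continuity $\epsilon^{\alpha/2}\log(1/\epsilon)$ is allowed.

The first two are the recursively defined spaces of [LT]. A form belongs to a space if, in holomorphic coordinates, it can be written with coefficients in that space.

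**Theorem 1.** *Let $M$ be of class $C^2$ and let $U$ be a neighborhood of a point. There are a smaller neighborhood $V$ and continuous linear operators $T_r:C^0_{n,r}(U)\to C^0_{n,r-1}(V)$, for low and high $r\ge1$, with the following properties (where $T_{m+1}=0$).*

*(i) $f=\bar\partial T_rf+T_{r+1}\bar\partial f$ on $V$, if $f$ and $\bar\partial f$ are continuous and either $1\le r\le q-2$ or $r$ is high.*

*(ii) $f=\bar\partial T_rf$ on $V$, if $r=q-1$ and $\bar\partial f=0$.*

*(iii) If $M$ is $C^{p+2}$, then $T_r:\mathcal A^{p+\alpha}\to\mathcal A^{p+1+\alpha}_{\log}$ is continuous.*

*(iv) If $M$ is $C^{p+2}$, then $T_r:\Gamma^{p+\alpha}\to\Gamma^{p+1+\alpha}$ is continuous.*

**Theorem 2.** *Let $M$ be compact and $C^\infty$, and let $E$ be a holomorphic vector bundle. Suppose $H^{n,r}(M,E)=0$ for a low or high $r$. Then there are bounded linear operators $A_s:C^0_{n,s}(M,E)\to C^0_{n,s-1}(M,E)$, $s=r,r+1$, such that*
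$$f=\bar\partial A_rf+A_{r+1}\bar\partial f$$
*whenever $f$ and $\bar\partial f$ are continuous ($A_0=0$). They satisfy the estimates (iii) and (iv) for all $p$ and $\alpha$.*

**Theorem 3.** *Let $M=\{\operatorname{Im}w=\sum_{j\le m}\varepsilon_j|z_j|^2\}$, with $\varepsilon_j=\pm1$. For every $1\le r\le m$, $p$ and $\alpha$, there is a closed $(n,r)$-form $f\in\mathcal A^{p+\alpha}$ near $0$ such that $\bar\partial v=f$ has no solution $v\in\mathcal A^{p+1+\alpha}$ near $0$. Moreover, the logarithm in (iii) cannot be replaced by $o(\log)$.*

### Previous work

Folland and Stein [FS] proved $\Gamma$ estimates on strictly pseudoconvex hypersurfaces. For $q$-concave manifolds, Airapetyan and Henkin [AH] gave integral formulas with almost optimal estimates. Barkatou [Ba] and Barkatou–Laurent-Thiébaut [BL] obtained the optimal gain of half a Euclidean derivative. Polyakov [P] studied anisotropic estimates for homotopy formulas with compact remainder. Shaw and Wang [SW1, SW2] proved anisotropic estimates for $\Box_b$, including on $C^2$ manifolds.

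The main theorems of Laurent-Thiébaut [LT] are Theorems 1 and 2, with more smoothness in (i), (ii), (iv) and with no logarithm in (iii). The argument there estimates the kernels of [BL] on wedges attached to $M$, and globalizes by [LL, BLL].

### What is new

1. **The proof.** It uses none of the results above. It needs no wedges, simplicial sums of kernels, extension of forms off $M$, or theory of $\Box_b$. Sections 2–6 contain the entire proof of (i), (ii) and (iv), including the construction of the operators.
2. **The smoothness.** [LT] assumes $C^3$ throughout, and $C^{p+4}$ for (iv) in low degrees. We need $C^2$ and $C^{p+2}$.
3. **The correction.** The quadric in Theorem 3 is $q$-concave when each sign occurs at least $q$ times. So **the $\mathcal A$ estimate of [LT] is false for every choice of operators**. Its global version is false too (§8). Our (iii) keeps every condition except the one that fails.

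We assume $C^{p+2}$ in (iii) for all $p$. The hypotheses of [LT] imply this for $p\le3$ in low degrees and for $p\le2$ in high degrees. For larger $p$ they allow horizontal fields that are at most $C^p$. Hölder continuity of $p+1$ horizontal derivatives then depends on the frame, and we make no claim in that case.

Several ideas are borrowed. Homotopy formulas with exponential kernels appear in Treves [T]. The commuting fields and the Gaussian in §2 are those of Baouendi and Treves [BT]. Barriers with a low-rank antiholomorphic part come from [AH, P, BL]. Subtracting anisotropic Taylor polynomials goes back to Folland and Stein, and §9 is a variant of the Fredholm argument of [LL, BLL].

## 2. Preliminaries

### Coordinates

Let $M$ be $C^l$, $l\ge2$. Take the usual normal coordinates $Z=(z,w)\in\mathbb C^m\times\mathbb C^k$, in which
$$M=\{\operatorname{Im}w=\phi(z,t)\},\qquad t=\operatorname{Re}w,\qquad \phi=\bar z\mathcal Lz+o(|z|^2+|t|^2).$$
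Here $\mathcal L$ is a $k$-tuple of Hermitian matrices. Products of vectors are bilinear, and we omit transposes.

Points of $M$ are written $x=(z,t)\in\mathbb R^N$, with $N=2m+k$. After cutting off $\phi$, we may assume it has compact support and $|\nabla\phi|\le1/10$. Let $U_0\Subset U$ be a small ball about $0$. Estimates will be uniform for $y\in U_0$ and for $x$ in a compact subset of $U_0$.

Put
$$h=(h',h'')=Z(y)-Z(x),\qquad B=(2\phi_z,\ \phi_t+iI).$$
The $k\times n$ matrix $B$ is purely imaginary on tangent vectors, and its kernel is the horizontal space. By Taylor's formula, as $x,y\to0$,
$$\operatorname{Re}B(y)h=\bar h'\mathcal Lh'+o(|h|^2),\qquad \operatorname{Re}B(x)h=-\bar h'\mathcal Lh'+o(|h|^2).\tag{1}$$

Set
$$\sigma=\operatorname{Im}B(x)h,\qquad \rho(x,y)=|x-y|+|\sigma|^{1/2}.$$
Since $\partial\sigma/\partial t(y)=I+\phi_t(x)\phi_t(y)$, the map $y\mapsto(h',\sigma)$ is bi-Lipschitz. Hence $\{\rho(x,\cdot)<\delta\}$ has volume $O(\delta^{2n})$.

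We use the horizontal frame $X_j=\partial_{x_j}+a_j\partial_t$, $j\le2m$, where $a_j\in C^{l-1}$ and $a_j(0)=0$. Words are formed from the $X_j$ and the components of $\partial_t$. The $t$-directions are called *vertical*. They are spanned by the brackets $[X_i,X_j](0)$, because $\tau\mathcal L\ne0$ for every $\tau\in\mathbb R^k\setminus0$.

**Lemma 1.** *Near $0$ we have $|x-y|\lesssim d_H(x,y)\lesssim\rho(x,y)$.*

*Proof.* The first inequality is clear. Lift the segment from $z(x)$ to $z(y)$ to a horizontal curve starting at $x$. Along it $B\,dZ=0$, so $\sigma(x,\cdot)=O(|h'|^2)$ there. Its endpoint therefore differs from $y$ by a vertical vector $e=O(\rho^2)$.

By Taylor expansion of the $a_j$, lifting a square of side $\epsilon$ in the $(x_i,x_j)$-plane produces the vertical displacement $\pm\epsilon^2([X_i,X_j](0)+o(1))$. The sign is chosen by the orientation. Thus $k$ squares of side $O(|e|^{1/2})$ reduce the gap to at most $|e|/2$. Iterate and sum the lengths. ∎

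### Commuting fields and smoothing

Let $\zeta=(\operatorname{Re}z,\operatorname{Im}z,w):M\to\mathbb C^N$, and define complex vector fields $D_j$ by $D_j\zeta_i=\delta_{ij}$. They commute and have $C^{l-1}$ coefficients. With
$$dV=d\zeta_1\wedge\dots\wedge d\zeta_N=\det(I+i\phi_t)\,dx,$$
Stokes' formula gives $\int D_jg\,dV=0$ for compactly supported $g$.

We identify the $(n,r)$-form $f\wedge dZ_1\wedge\dots\wedge dZ_n$ with $f=\sum f_Jd\bar z_J$. Then
$$\bar\partial f=\sum d\bar z_j\wedge\bar L_jf,\qquad \bar L_j=\tfrac12(D_j+iD_{m+j})=\tfrac12(X_j+iX_{m+j}).$$

For $\lambda>0$ define
$$B_\lambda(x)=(\lambda/\pi)^{N/2}\int_{\mathbb R^N}e^{-\lambda(\zeta(y)-\zeta(x))^2}B(y)\,dV(y).$$
Since $\operatorname{Re}(\zeta(y)-\zeta(x))^2\ge\frac12|x-y|^2$, this is an entire function of $\zeta(x)$. So it has $D$-derivatives of all orders. Differentiating the Gaussian, and moving $j$ derivatives onto $B$, gives
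$$\partial_\lambda B_\lambda=-\frac1{4\lambda^2}\sum_iD_i^2B_\lambda,\qquad |D^\gamma B_\lambda|\lesssim\lambda^{(|\gamma|-j)/2}\quad\big(0\le j\le\min(|\gamma|,l-1)\big).\tag{2}$$
The substitution $y=x+v/\sqrt\lambda$ and the complex Gaussian integral show that $B_\lambda\to B$ as $\lambda\to\infty$. Integrating (2) in $\lambda$ then yields
$$|B_\lambda-B|\lesssim\lambda^{-1/2}.\tag{3}$$

## 3. The closed form

The construction has two versions. In the *high version*, put $b=y$ and read $\pm$ as $+$ in the definition of $Q$ below. In the *low version*, put $b=x$ and read it as $-$.

By $q$-concavity there is $c_0>0$ such that $\tau\mathcal L$ has at least $q$ eigenvalues $\ge c_0$ whenever $|\tau|=1$. Choose a smooth real function $\vartheta$ with $\vartheta(0)=1$, with $\vartheta(u)=0$ for $u\ge c_0$, and with $u+\vartheta(u)>0$ everywhere. For $\theta=(\tau,s)\ne0$ in $\Theta=\mathbb R^k\times[0,\infty)$, define by functional calculus
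$$Q(\theta)=|\theta|\,\vartheta(\pm\tau\mathcal L/|\theta|).$$
This Hermitian matrix is smooth in $\theta$ and homogeneous of degree one. It satisfies
$$\pm\tau\mathcal L+Q(\theta)\ge c|\theta|I,\qquad \operatorname{rank}Q(\tau,0)\le m-q,\qquad Q(0,s)=sI.$$

Define
$$\xi(x,y,\theta)=\tau B_{|\theta|}(b)+\big(\bar h'Q(\theta),\ |\theta|h''\big)\in\mathbb C^n.$$
We have $\operatorname{Re}(h'')^2=|t(y)-t(x)|^2+o(|h|^2)$. If $U_0$ is small, (1) and (3) therefore give
$$\operatorname{Re}\xi h\ge c|\theta||h|^2-C.\tag{4}$$

Let $\mathbf d=\bar\partial_x+\bar\partial_y+d_\theta$ and
$$\Omega=e^{-\xi h}\,\mathbf d\xi_1\wedge\dots\wedge\mathbf d\xi_n .$$
Since $\mathbf dh=0$, we have $\mathbf d\Omega=0$. In the variable other than $b$, the only antiholomorphic dependence of $\xi$ is through $\bar h'Q$. The rank bound thus gives:

**(R)** *On $s=0$, the form $\Omega$ has degree at most $m-q$ in $d\bar z(x)$ in the high version, and at most $m-q$ in $d\bar z(y)$ in the low version.*

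To define $\int\omega$, take the part of $\omega$ containing all $n+1$ differentials $d\theta_i$, $d\bar z_j(y)$. Move them to the left in a fixed order, delete them, and integrate over $\Theta\times U_0$ against $d\theta\,dV(y)$.

Fix a smooth $\psi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\delta=2^{-j}$ set
$$K^\delta f=c_*\int\psi(\delta^2|\theta|)\,\Omega\wedge f(y),\qquad K_\delta=K^\delta-K^{2\delta},\qquad K=K^{\delta_0}+\sum_{\delta<\delta_0}K_\delta .$$
Here $\delta_0$ is small and fixed, and the constant $c_*$ is chosen in §5. By (2), the coefficients of $\mathbf d\xi$ and their $D$-derivatives are bounded near $\theta=0$ and grow polynomially in $\theta$. In particular $K^{\delta_0}$ maps $C^0$ to $C^l$, so only the $K_\delta$ need estimates.

## 4. Two integrations by parts

Replace $\theta$ by $\theta/\delta^2$, so that now $1/4\le|\theta|\le2$. Then $\Omega=\delta^{-2n}e^{-\Phi}\mathbf d\eta_1\wedge\dots\wedge\mathbf d\eta_n$, where
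$$\tilde B=B_{|\theta|/\delta^2}(b),\qquad \eta=\tau\tilde B+(\bar h'Q,|\theta|h''),\qquad \Phi=\eta h/\delta^2.$$
By (4), $|e^{-\Phi}|\lesssim e^{-c|h|^2/\delta^2}$.

Call a function *tame* if each of its derivatives by a product of the operators $\delta D^x$, $\delta D^y$, $\partial_\theta$ (including the empty product) has a bound $C(1+|h|/\delta)^C$, uniformly in $\delta$. Tame functions form an algebra. By (2) it contains $h/\delta$, $\bar h'/\delta$, and $D^\gamma\tilde B$ for $|\gamma|\le l-1$. By (3) it also contains the entries of $(\tilde B'')^{-1}$, where $\tilde B''$ is the last $k\times k$ block of $\tilde B$.

By (2), $\partial_\theta\tilde B$ is a smooth function of $\theta$ times $\delta^2\sum D_i^2\tilde B$. Hence $\partial_s\eta$ carries a factor $\delta$. So each matrix entry of $K_\delta$ has the form
$$f\mapsto\delta\int_{U_0}\kappa(x,y)f(y)\,dV(y),\qquad \kappa=\delta^{-2n}\int_\Theta a\,e^{-\Phi}\,d\theta.\tag{5}$$
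The amplitude $a$ is a polynomial in the entries of
$$\delta,\quad h/\delta,\quad\bar h'/\delta,\quad\tilde B,\quad\tau D_i\tilde B,\quad\delta\tau D_i^2\tilde B,\tag{6}$$
with coefficients smooth in $\theta$ and supported in $1/4\le|\theta|\le2$. In particular $a$ is tame. In estimates we treat one entry at a time.

**Lemma 2 (size).** *Let $\kappa$ be as in (5), for any tame $a$ with this support. Let $W$ be a word of length at most $l$ in $X_j^x$, $\partial_t^x$ and $Y=\partial_t^x+\partial_t^y$, where $Y$ is given weight $1$. Then for every $\nu\geq0$,*
$$|W\kappa|\lesssim\delta^{-2n-|W|}(1+\rho/\delta)^{-\nu},\qquad \int_{U_0}|W\kappa|\,(\delta+\rho)^\nu dy\lesssim\delta^{\nu-|W|}.$$

*Proof.* Write $O^*(A)$ for a function which, together with each of its $\theta$-derivatives, has a bound $CA(1+|h|/\delta)^C$. By (2) and (3),
$$\eta=\tau B(x)+O^*(\delta).\tag{7}$$

The first and second $D$-derivatives of $\eta h$ are tame. So a word of length $j\ge1$ sends $\Phi$ to $O^*(\delta^{-\max(j,2)})$. Single letters of weight one do better. Indeed $B(x)X_j^xh=0$ and $Yh=O(|h|)$, so (7) gives $X_j^x\Phi,\ Y\Phi=O^*(\delta^{-1})$. The chain rule now gives
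$$W(ae^{-\Phi})=O^*(\delta^{-|W|})\,e^{-\Phi}.$$

By (1) and (7), $\Phi=i\tau\sigma/\delta^2+O^*(1)$. Integrate by parts in $\tau$; there are no boundary terms. The result is
$$|W\kappa|\lesssim\delta^{-2n-|W|}(1+|\sigma|/\delta^2)^{-\nu}e^{-c'|h|^2/\delta^2}.$$
This is the first bound. The second follows from the volume bound for $\rho$-balls. ∎

Let $\mathcal S$ be the algebra of polynomials in $\tau/\delta$ with tame coefficients.

**Lemma 3 (cancellation).** *For $a\in\mathcal S$ and every $\nu$,*
$$\Big|\int_{U_0}a\,e^{-\Phi}\,dV(y)\Big|\lesssim\delta^N(1+|\tau|/\delta)^{-\nu}.\tag{8}$$
*For each polynomial $P$ in $\zeta$,*
$$\|K_\delta P\|_{C^{l-1}}\lesssim\delta,\qquad\|K_\delta P\|_{C^l}\lesssim1.\tag{9}$$

*Proof.* On $\partial U_0$ we have $|h|\ge c$. Boundary terms there, and their derivatives, are exponentially small, and we omit them.

For tame $a$, the integral in (8) is $O(\delta^N)$ by Gaussian decay. Let $D_w$ denote the last $k$ fields $D_j$. Then
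$$\delta D_w^y\Phi=(\tau/\delta)\tilde B''+\text{tame}.$$
Solve for $\tau/\delta$ and integrate by parts in $y$. This lowers the degree of $a$ in $\tau/\delta$ by one. So the bound $O(\delta^N)$ holds on all of $\mathcal S$. Applying it to $(\tau/\delta)^\gamma a$ gives (8).

Now let $a$ be the amplitude in (5). Applying $D^x$ to $K_\delta P$ amounts to applying $\mathbb D=D^x+D^y$ under the integral, and $\mathbb D$ kills $h$ and $\bar h'$. For $1\le|\gamma|\le l-1$,
$$\mathbb D^\gamma\Phi=(\tau/\delta)(D^\gamma\tilde B)(h/\delta)\in\mathcal S.$$
Likewise $\mathbb D^\gamma$ sends each function in (6) into $\mathcal S$. For the last two, write them as $(\tau/\delta)(\delta D_i)^j\tilde B$ with $j=1,2$.

Thus $\mathbb D^\gamma(aPe^{-\Phi})$ lies in $\mathcal Se^{-\Phi}$ for $|\gamma|\le l-1$. Since $\delta\mathbb D$ preserves $\mathcal Se^{-\Phi}$, it lies in $\delta^{-1}\mathcal Se^{-\Phi}$ for $|\gamma|=l$. Integrating (8) in $\theta$ gives $O(\delta^{N+k})=O(\delta^{2n})$, and (9) follows. ∎

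By Lemma 2, $|K_\delta f|\lesssim\delta\sup|f|$. So the series defining $Kf$ converges locally uniformly.

## 5. The homotopy formula: (i) and (ii)

**Lemma 4.** *If $f$ is continuous with compact support in $U_0$, then*
$$\mathcal I_\delta f:=\int d_\theta[\psi(\delta^2|\theta|)]\wedge\Omega\wedge f\ \longrightarrow\ c_1f$$
*pointwise and locally boundedly. Here $c_1=\pm(2\pi i)^k\pi^m$ does not depend on the degree of $f$.*

*Proof.* The kernel entries of $\mathcal I_\delta$ satisfy Lemma 2. This gives boundedness, and lets us freeze the coefficients of $f$ at $x$.

In the rescaled integral put $y=x+\delta v$ and $\tau=\delta\tau'$. The Jacobian $\delta^{N+k}$ cancels $\delta^{-2n}$. Write $dZ_x(v)=(v',v'')$ and $B(x)\,dZ_x(v)=i\varsigma$, with $\varsigma\in\mathbb R^k$. Then
$$\Phi\to i\tau'\varsigma+s\big(|v'|^2+(v'')^2\big).$$
The coefficients of $\mathbf d\eta$ tend to those of $d\tau\,B(x)+(s\,\mathbf d\bar h',0)$. So the form multiplying $e^{-\Phi}$ tends to
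$$\psi'(s)\,s^m\det B''(x)\ ds\wedge\mathbf d\bar h_1\wedge\dots\wedge\mathbf d\bar h_m\wedge d\tau_1\wedge\dots\wedge d\tau_k\wedge f.$$
In this product each $d\bar z_j(y)$ in $f$ may be replaced by $d\bar z_j(x)$.

Pass to the limit first in the $v$-integral, by Gaussian decay, and then in the $(\tau',s)$-integral, by (8). In the linear coordinates $(v',\varsigma)$, the density $\det B''\,dV$ becomes $i^k\,dv'd\varsigma$. By Fourier inversion in $(\tau',\varsigma)$, the limit is $f(x)$ times
$$\pm(2\pi i)^k\int_0^\infty\psi'(s)\int_{\varsigma=0}s^me^{-s|v'|^2}e^{-s(v'')^2}\,dv'\,ds.$$
On $\varsigma=0$ the vector $v''$ is a complex linear function of $v'$. By the mean value property the inner integral is $\pi^m$. Finally, $\int\psi'=-1$. ∎

**Compact support.** Let $f$ and $\bar\partial f$ be continuous with compact support in $U_0$. Let the degree $r$ of $f$ be low or high, and use the corresponding version. Integrate
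$$\mathbf d(\psi\,\Omega\wedge f)=d_\theta\psi\wedge\Omega\wedge f+(-1)^n\psi\,\Omega\wedge\bar\partial f,\qquad\psi=\psi(\delta^2|\theta|).$$
On the left, the $\bar\partial_y$ term integrates to zero, and $\int\bar\partial_x=(-1)^{n+1}\bar\partial\int$. The $d_\theta$ term gives an integral over $s=0$. The point $\theta=0$ contributes nothing, since the coefficients are bounded there.

The integral over $s=0$ involves only the part of $\Omega$ of degree $r$ in $d\bar z(x)$ and $m-r$ in $d\bar z(y)$. That part vanishes by (R). Hence
$$\bar\partial K^\delta f+K^\delta\bar\partial f=(-1)^{n+1}c_*\mathcal I_\delta f.$$
Choose $c_*=(-1)^{n+1}/c_1$ and let $\delta\to0$:
$$f=\bar\partial Kf+K\bar\partial f.\tag{10}$$

**Removing the support condition.** Choose $\chi\in C_c^\infty(U_0)$ equal to $1$ near $0$. For $0\le\mu\le1$ put
$$\hat\xi=\mu\,\xi(x,y,\theta)+(1-\mu)\,\xi(0,y,\theta),\qquad\hat\Omega=e^{-\hat\xi h}\,\mathbf d\hat\xi_1\wedge\dots\wedge\mathbf d\hat\xi_n,$$
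where $\mathbf d$ now includes $d_\mu$. The form $\hat\Omega$ is closed and satisfies (R).

By (4), there is a small ball $V$ about $0$, on which $\chi=1$, such that
$$\operatorname{Re}\hat\xi h\ge c|\theta|-C\qquad(x\in V,\ y\in\operatorname{supp}d\chi).$$
For continuous $g$ supported in $\operatorname{supp}d\chi$, put $Hg=\pm c_*\int\hat\Omega\wedge g$, integrating in $\mu$ as well. The integrand decays exponentially in $\theta$, so $H$ maps $C^0$ continuously into $C^l(V)$. For the appropriate fixed sign, the same use of Stokes' formula gives
$$Kg=\bar\partial Hg-H\bar\partial g+(\text{integrals over }\mu=0\text{ and }s=0).\tag{11}$$

Take $g=\bar\partial\chi\wedge f$, where $f$ has degree $r\ge1$. The two face integrals involve the part of $\hat\Omega$ of degree $r$ in $d\bar z(x)$ and $m-r-1$ in $d\bar z(y)$. Both vanish:

- On $\mu=0$, the form $\hat\Omega$ contains no $d\bar z(x)$.
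- On $s=0$, in case (i), the relevant part is zero by (R).
- On $s=0$, in case (ii), the relevant part has the maximal degree $m-q$ in $d\bar z(y)$. Since $\mathbf d\hat\Omega=0$, it is $\bar\partial_y$-closed on all of $U_0$. As $g=\bar\partial(\chi f)$, the $y$-integral is zero for each $(x,\tau,\mu)$.

Define
$$T_rf=K(\chi f)+H(\bar\partial\chi\wedge f).\tag{12}$$
Apply (10) to $\chi f$, and use (11) with $\bar\partial g=-\bar\partial\chi\wedge\bar\partial f$. This proves (i) and (ii).

## 6. The Folland–Stein estimate: (iv)

Let $l\ge p+2$. By (12) it suffices to estimate $Kf$ for a function $f$ of norm one with compact support in $U_0$.

**Lemma 5.** *Let $f\in\Gamma^{p+\alpha}$. There are polynomials $P_x$ in $\zeta$, of degree at most $p$, such that $R_x=f-P_x$ satisfies*
$$|WR_x(y)|\lesssim d_H(x,y)^{p+\alpha-|W|}\qquad(W\text{ horizontal},\ |W|\le p).$$
*The coefficients of $P_x$ are linear combinations of the values $Wf(x)$ of these words, with factors that are $C^1$ in $x$.*

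*Proof.* The brackets $[X_i,X_j]$ and $[\partial_t,X_j]$ are vertical, and on $U_0$ each component of $\partial_t$ is a combination of the $[X_i,X_j]$. These relations have $C^p$ coefficients and hold in the distributional sense. So, up to weight $p$, the horizontal words and the ordered words $X_1^{i_1}\cdots X_{2m}^{i_{2m}}\partial_t^J$ are $C^1$ combinations of each other.

The values at $x$ of the ordered words of *length* at most $p$ are coordinates on $p$-jets. Hence they are coordinates on polynomials in $\zeta$ of degree at most $p$, with $C^1$ dependence on $x$. Choose $P_x$ so that these values agree with those of $f$ in *weight* at most $p$, and are zero otherwise.

Then $WR_x(x)=0$ for all horizontal $W$ with $|W|\le p$. For $|W|=p$ the estimate is the Hölder condition. The other cases follow by integrating along horizontal curves. ∎

Write $f=R_x+P_x$ with $x$ frozen:
$$WK_\delta f(x)=\delta\int_{U_0}W\kappa(x,y)\,R_x(y)\,dV(y)+(WK_\delta P_x)(x).\tag{13}$$
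The first term is $O(\delta^{p+1+\alpha-|W|})$ by Lemmas 1, 2 and 5. The second is bounded by (9). Therefore
$$|WK_\delta f|\lesssim\delta^\alpha\quad(|W|\le p+1),\qquad |WK_\delta f|\lesssim\delta^{\alpha-1}\quad(|W|= p+2).\tag{14}$$
For $|W|\le p+1$ and $\epsilon=d_H(x,x')$, summing over dyadic $\delta$ gives
$$|WKf(x)-WKf(x')|\lesssim\sum_\delta\min(\delta^\alpha,\epsilon\,\delta^{\alpha-1})\lesssim\epsilon^\alpha.\tag{15}$$
This proves (iv).

If $f$ is only continuous, Lemma 2 alone gives (14) with $p=0$. So $K$ also maps $C^0$ to $\Gamma^\alpha$.

## 7. The corrected estimate: (iii)

Let $e$ be a small vertical vector, $\epsilon=|e|$, and $\Delta_eg(x)=g(x+e)-g(x)$.

**Lemma 6.** *Let $l\ge p+2$, and let $f$ have compact support in $U_0$. Suppose $Wf\in C^\beta$ for all horizontal $W$ with $|W|\le p$. Assume $0<\beta<1/2$, or else $p=0$ and $0<\beta<1$. Then for every word of length at most $l-1$,*
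$$|\Delta_eWK_\delta f|\lesssim\epsilon^\beta\,\delta^{\min(1,\,p+1-|W|)}.$$

*Proof.* We have $f\in\Gamma^{p+\beta}$, and the coefficients of $P_x$ are $C^\beta$ in $x$. By (9), the increment of the last term of (13) is $O(\epsilon^\beta\delta)$ if $W$ has length less than $l-1$. If $W$ has length $l-1$, the increment is $O(\epsilon^\beta)$, and $|W|\ge p+1$. Both bounds suffice.

The first term of (13) is $O(\delta^{p+1+\beta-|W|})$, which suffices if $\delta\le\epsilon$. For $\epsilon<\delta$ we use
$$|R_{x+e}(y+e)-R_x(y)|\lesssim\epsilon^\beta(\rho+\epsilon)^p,\qquad\rho=\rho(x,y).\tag{16}$$

For $p=0$, (16) is immediate. For $p\ge1$, join $x$ to $y$ by a horizontal curve $c$ of length $O(\rho)$. Let $c'$ be the horizontal curve from $x+e$ with the same $z$-projection, and call its endpoint $y'$. Gronwall's inequality gives $c'-c=e+O(\epsilon\rho)$.

The values $R_x(y)$ and $R_{x+e}(y')$ are given by the same $p$-fold iterated integrals of $WR_x\circ c$ and $WR_{x+e}\circ c'$, over horizontal words of weight $p$. The integrands differ by $O(\epsilon^\beta)$, so the values differ by $O(\epsilon^\beta\rho^p)$. Also $d_H(y',y+e)\lesssim(\epsilon\rho)^{1/2}$, so Lemma 5 gives
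$$|R_{x+e}(y')-R_{x+e}(y+e)|\lesssim(\epsilon\rho)^{1/2}(\rho+\epsilon)^{p-1+\beta}\le\epsilon^\beta(\rho+\epsilon)^p.$$
This proves (16).

Now replace $y$ by $y+e$ in the integral (13) taken at $x+e$. Translating both points changes $\sigma$ by $O(\epsilon|h|)$, so it preserves the size of $\delta+\rho$. By (16) and Lemma 2, the change in $R$ contributes $O(\epsilon^\beta\delta^{p+1-|W|})$. By Lemma 2 for $YW$ and $W$, the changes in the kernel, the density and the domain contribute $O((\epsilon/\delta)\,\delta^{p+1+\beta-|W|})$, which is no larger. ∎

Let $f\in\mathcal A^{p+\alpha}$ have compact support in $U_0$, and put $\beta=\alpha/2$ and $u=Kf$. By (14) and (15), $Wu$ is $\beta$-Hölder along horizontal curves if $|W|\le p+1$, and Lipschitz along them if $|W|\le p$. Two points at Euclidean distance $\epsilon$ are joined by a horizontal curve and a vertical segment, both of length $O(\epsilon)$. So only vertical increments remain.

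We use the standard fact that a bounded function with $|\Delta_e^jg|\lesssim|e|^\gamma$, where $0<\gamma<j$ is not an integer, is $C^\gamma$ in $t$.

**(a) $|W|=p+1$.** By (14) and Lemma 6,
$$\sum_\delta|\Delta_eWK_\delta f|\lesssim\sum_\delta\min(\delta^\beta,\epsilon^\beta)\lesssim\epsilon^\beta\log(1/\epsilon).$$

**(b) $|W|\le p$.** Lemma 6 for $W$ and $\partial_tW$ gives
$$\sum_\delta|\Delta_e^2WK_\delta f|\lesssim\epsilon^\beta\sum_\delta\min(\delta,\epsilon/\delta)\lesssim\epsilon^{\beta+1/2}.$$
Hence $Wu\in C^{\beta+1/2}$.

**(c) $|W|=p+1$ and $W$ contains $\partial_t$.** Then $p\ge1$ and $l\ge3$. Modulo words covered by (b), $W=\partial_tW'$ with $|W'|=p-1$. Let $v$ be $W'u$ times a cutoff. By (b), $\bar\partial v\in C^{\beta+1/2}$. By (10) in degree zero, $v=K\bar\partial v$ in the low version. Lemma 6, with $(0,\beta+\frac12)$ in place of $(p,\beta)$, gives
$$\sum_\delta|\Delta_e^3K_\delta\bar\partial v|\lesssim\epsilon^{\beta+1/2}\sum_\delta\min(\delta,\epsilon^2\delta^{-3})\lesssim\epsilon^{1+\beta}.$$
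Hence $Wu\in C^\beta$, with no logarithm.

Thus $u\in\mathcal A^{p+1+\alpha}_{\log}$, and Theorem 1 is proved. ∎

## 8. The logarithm is necessary: proof of Theorem 3

On the quadric, $\bar L_j=\partial_{\bar z_j}-i\varepsilon_jz_j\partial_t$. Put $\beta=\alpha/2$ and $S=(|z_1|^2+t^2)^{1/2}$. Define
$$u=t^\beta z_1^{p+1}\,\psi(|z|^2/t)\,\log(t/S^2)\quad(0<t<1),\qquad u=0\quad(t\le0),$$
and $f=\bar\partial u\wedge d\bar z_2\wedge\dots\wedge d\bar z_r$. This form is closed.

**The form $f$ lies in $\mathcal A^{p+\alpha}$.** The function $u$ is smooth off the origin. On its support, $t\le S\lesssim\sqrt t$ and $|z|\lesssim\sqrt t$.

In $\bar L_ju$, the term where $\partial_{\bar z_1}$ hits the logarithm is $O(t^\beta S^p)$. Every other term carries a factor $z_j/t$, and so is
$$O\big(t^{\beta-1/2}S^{p+1}(1+|\log(t/S^2)|)\big)=O(t^\beta S^p).$$
Each further horizontal derivative costs at most $1/S$, and each $\partial_t$ at most $1/t$. So for $|W|\le p$ and $\gamma=\beta+(p-|W|)/2$,
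$$|W\bar L_ju|\lesssim t^\gamma,\qquad|\nabla W\bar L_ju|\lesssim t^{\gamma-1}.$$
Hence $W\bar L_ju$ is Hölder with exponent $\min(\gamma,1)$, as required.

**There is no solution in $\mathcal A^{p+1+\alpha}$.** Given one, the coefficient of $d\bar z_1\wedge\dots\wedge d\bar z_r$ in the equation reads
$$\sum_{j\le r}\bar L_jv_j=\bar L_1u,\qquad v_j\in\mathcal A^{p+1+\alpha}.\tag{17}$$

We average out all variables except $z_1$. Take test functions $\varphi=\partial_t^{p+2}\varphi_0$ of $(z_2,\dots,z_m,t)$, with $\varphi_0$ supported where $1<t<2$ and $\sum_{j\ge2}|z_j|^2<1/2$. For $|z_1|<1/2$ put
$$\langle g,\varphi\rangle(z_1)=\delta^{-p-1-\alpha}\int g(\delta z,\delta^2t)\,\varphi .$$

If $g\in\mathcal A^{p+1+\alpha}$, these functions are bounded in $C^{p+1}$ as $\delta\to0$. To see this, express $\partial_{z_1},\partial_{\bar z_1}$ through $L_1,\bar L_1,\partial_t$, and move each $\partial_t$ onto $\varphi$. What remains are averages of $\delta^{|W|-p-1-\alpha}(Wg)(\delta z,\delta^2t)$, with $W$ horizontal and $|W|\le p+1$. They are bounded, because $Wg$ is $C^{(p+1+\alpha-|W|)/2}$ in $t$ and the test functions annihilate its Taylor polynomial in $t$.

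Equation (17) gives
$$\partial_{\bar z_1}\langle v_1-u,\varphi\rangle=-i\varepsilon_1z_1\langle v_1-u,\partial_t\varphi\rangle+\sum_{2\le j\le r}\langle v_j,\bar L_j\varphi\rangle.$$
For every such test function,
$$\langle u,\varphi\rangle=z_1^{p+1}\int t^\beta\log\frac t{|z_1|^2+\delta^2t^2}\;\varphi$$
is bounded in $C^{p+1/2}$. By the interior Schauder estimate for $\partial_{\bar z_1}$ in the plane, $\langle v_1-u,\varphi\rangle$ is bounded in $C^{p+1}$ near $0$. Hence so is $\langle u,\varphi\rangle$. But
$$\partial_{z_1}^{p+1}\langle u,\varphi\rangle(0)=2(p+1)!\,\log(1/\delta)\int t^\beta\varphi+O(1),$$
and $\int t^\beta\varphi\ne0$ if $\varphi_0\ge0$ is nonzero. This is a contradiction.

If the top horizontal derivatives of the $v_j$ had modulus $\epsilon^\beta\,o(\log(1/\epsilon))$, the same bounds would be $o(\log(1/\delta))$. This is still a contradiction. ∎

**The global statement also fails without the logarithm.** Suppose both signs $\varepsilon_j$ occur. The closure of the quadric in $\mathbb{CP}^n$ is then smooth, compact, $1$-concave, and a union of projective lines. The canonical bundle of $\mathbb{CP}^n$ is negative on each line, so $H^{n,0}=0$. The homotopy formula in degree zero forces $A_1\bar\partial(\chi u)=\chi u$ for a cutoff $\chi$ equal to $1$ near $0$. But $\bar\partial(\chi u)\in\mathcal A^{p+\alpha}$, while $\chi u\notin\mathcal A^{p+1+\alpha}$.

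## 9. Compact manifolds: proof of Theorem 2

Use the low or high version according to $r$. Take a partition of unity $\chi_i$ subordinate to charts $U_0$ on which $E$ is trivial. Take cutoffs $\chi_i'$ in these charts, equal to $1$ on $\operatorname{supp}\chi_i$. Put
$$Tf=\sum\chi_i'K_i(\chi_if),\qquad Rf=\sum\chi_i'K_i(\bar\partial\chi_i\wedge f)-\sum\bar\partial\chi_i'\wedge K_i(\chi_if).$$
By (10), $\bar\partial T+T\bar\partial=I-R$ in every low (respectively high) degree. Consequently $\bar\partial R=R\bar\partial$ between two consecutive such degrees.

Both $T$ and $R$ satisfy (iii) and (iv), and map $C^0$ to $\Gamma^\alpha\subset C^{\alpha/2}$. So $R$ is compact on $C^0$, and high powers of $R$ map $C^0$ into any given $C^\nu$.

Let $\Pi$ be the residue and $G$ the constant term of the Laurent series of $(\mu-R)^{-1}$ at $\mu=1$. By Riesz–Schauder theory, $\Pi$ is a projection of finite rank, $R$ is invertible on its range, and
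$$(I-R)G=G(I-R)=I-\Pi.$$
The range of $\Pi$ therefore consists of smooth forms. The identity
$$G=\sum_{i<j}R^i(I-\Pi)+R^jG,$$
with $j$ large, shows that $G$ is bounded on each of the spaces $\Gamma$, $\mathcal A$ and $\mathcal A_{\log}$. Here we use $\mathcal A^{p+1+\alpha}_{\log}\subset\mathcal A^{p+\alpha}$.

The resolvent commutes with $\bar\partial$ wherever $R$ does. This follows from the Neumann series for large $\mu$, and then from analytic continuation. So $G$ commutes with $\bar\partial$ there as well. Put $A'=GT$ in the low case and $A'=TG$ in the high case. In degree $r$ we obtain
$$f-\Pi f=\bar\partial A'f+A'\bar\partial f.\tag{18}$$

It remains to remove $\Pi$. Split its range as $\mathcal H_0\oplus\mathcal H_1$, where $\mathcal H_0$ is the subspace of closed forms, and write $\Pi=\Pi_0+\Pi_1$ accordingly. Since $H^{n,r}(M,E)=0$, we have $\Pi_0=\bar\partial S_0$ for a bounded finite-rank operator $S_0$ with smooth values. For $r=0$ this means $\Pi_0=0$.

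By (18),
$$\bar\partial\Pi_1f=\bar\partial f-\bar\partial A'\bar\partial f.$$
Since $\bar\partial$ is injective on $\mathcal H_1$, the coordinates of $\Pi_1f$ are obtained by pairing this current with finitely many smooth forms. Hence $\Pi_1f=S_1\bar\partial f$ for a bounded operator $S_1:C^0\to\mathcal H_1$.

The operators $A_r=A'+S_0$ and $A_{r+1}=A'+S_1$ have all the required properties. ∎
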